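\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\proj}{proj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Computation of the Product and Coproduct\\
on Fixed Point Floer Homology of Dehn Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Yao and Zhao for the product and
coproduct on the fixed point Floer homology of the powers of a positive Dehn
twist. Each holomorphic section determines a nonnegative piecewise linear
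function of one variable, from which we read off where the section lies. An
explicit deformation then reduces every count in the twist region to the
ordinary homology of an annulus. No Morse--Bott gluing is needed, and no
holomorphic section has to be constructed. The topological hypothesis is
slightly weaker than the original one.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper gives a new proof of the two main theorems of Yao and Zhao
\cite{YZ}, which determine the pair-of-pants operations for the powers of a
Dehn twist on a surface. Homology is taken with $\Z_2$ coefficients unless
stated otherwise, and $S^1=\R/\Z$.

\subsection{Fixed point Floer homology}
Let $\psi$ be a nondegenerate symplectomorphism of a compact connected
symplectic surface $(\Sigma,\omega_0)$. Its fixed points correspond to
horizontal sections, called \emph{orbits}, of the mapping torus
$Y_\psi\to S^1$. They generate a complex $CF_*(\psi)$, whose differential
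counts index one holomorphic sections of $\R\times Y_\psi\to\R\times S^1$ up to
translation. The input of a section is its limit at $+\infty$, and the output
is its limit at $-\infty$. The homology is written $HF_*(\psi)$. We refer to
\cite{DS,Sei02} for the construction, and to \cite{Sei96,Gau,HS,CC} for
computations on surfaces.

\subsection{Product and coproduct structures}
Fix positive integers $m$ and $n$. Over a pair of pants there is a bundle with
fiber $\Sigma$ whose monodromies at the three ends are $\psi^m$, $\psi^n$ and
$\psi^{m+n}$. Counting its index zero holomorphic sections, with either two
inputs or two outputs, gives maps
\[
\bullet:HF_*(\psi^m)\otimes HF_*(\psi^n)\to HF_*(\psi^{m+n}),\qquad
\Delta:HF_*(\psi^{m+n})\to HF_*(\psi^m)\otimes HF_*(\psi^n).
\]
They are independent of the almost complex structures and Hamiltonian
perturbations used to define them, so we may choose these as we like.

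\subsection{Main results}
Let $\gamma$ be a simple closed curve in the interior of $\Sigma$, let $\phi$
be the positive Dehn twist along it, and let $\Sigma_0$ be the complement of an
open annulus around $\gamma$. We assume throughout:
\begin{equation}\label{hyp}
\text{each component of $\Sigma_0$ meets $\partial\Sigma$ or has negative Euler
characteristic.}\tag{$*$}
\end{equation}
We use the model of \cite{YZ}, recalled in Section \ref{setup}. In that model
the $w$-th power of the twist has $w+1$ circles of fixed points. A perturbation
replaces the $i$-th circle ($0\le i\le w$) by an elliptic point $e^w_i$ and a
hyperbolic point $h^w_i$. These are cycles, and
\begin{equation}\label{decomp}
HF_*(\phi^w)\cong H_*(\Sigma_0)\oplus\bigoplus_{i=1}^{w-1}
\big\langle [e^w_i],[h^w_i]\big\rangle .
\end{equation}
The classes with $i=0$ or $i=w$ belong to the first summand. This decomposition
is known from \cite{Sei96,HS}, and we will recover it along the way. Write
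$\proj$ and $\iota$ for the projection to and the inclusion of the first
summand. On the homology of a surface, write $\cap$ for the intersection
product and $\Delta_0$ for the coproduct induced by the diagonal.

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{YZ}}]\label{thm:product}
Assume \eqref{hyp}. For all $\alpha\in HF_*(\phi^m)$ and
$\alpha'\in HF_*(\phi^n)$,
\[
\alpha\bullet\alpha'=\iota\big(\proj(\alpha)\cap\proj(\alpha')\big).
\]
\end{theorem}

\begin{theorem}[cf.\ {\cite[Theorem 1.2]{YZ}}]\label{thm:coproduct}
Assume \eqref{hyp}. Then $\Delta\circ\iota=(\iota\otimes\iota)\circ\Delta_0$,
and for $0\le k\le m+n$,
\begin{align*}
\Delta[e^{m+n}_k]&=\sum_{i+j=k}[e^m_i]\otimes[e^n_j],\\
\Delta[h^{m+n}_k]&=\sum_{i+j=k}\big([e^m_i]\otimes[h^n_j]
+[h^m_i]\otimes[e^n_j]\big),
\end{align*}
where the sums are over $0\le i\le m$ and $0\le j\le n$.
\end{theorem}

\begin{remark}
Condition \eqref{hyp} holds in every case treated in \cite{YZ}. It also allows
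$\gamma$ to cut off a one-holed torus, which is excluded there.
\end{remark}

\begin{remark}
Jeffs, Yao and Zhao applied these formulas to mirror symmetry for nodal curves
in \cite{JYZ1}. In \cite{JYZ2} they proved confinement results for Dehn twists
in higher dimensions.
\end{remark}

\subsection{Strategy of the proof}
We keep the two-step plan of \cite{YZ}. One first shows that each relevant
section lies over $\Sigma_0$ or in the twist region, and one then counts the
sections in each piece. Both steps are carried out differently.

\emph{No crossing.} In \cite[Sections 3 and 4]{YZ} this is proved by separate
case analyses for cylinders, products and coproducts, followed by an SFT
compactness argument to pass to regular data. We consider instead the flux
$\Phi(c)$ of a section through the level $x=c$ of the twist region, as a
function of $c$. It is piecewise linear and nonnegative, and it vanishes at $0$
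and $1$. Inputs bend its graph down and outputs bend it up. All the confinement
we need follows from these properties, and it holds directly for regular data.

\emph{The twist region.} In \cite[Section 6]{YZ} a Morse--Bott moduli space is
determined by automatic transversality, a deformation and an explicit
construction. The count is then obtained from a gluing theorem for cascades. We
keep the ends nondegenerate throughout, and slide the three asymptotic levels
onto each other with the family of forms \eqref{family}. What remains is the
Floer theory of a small Hamiltonian on an annulus.

Several ingredients come from earlier work, although we prove them here. The
positivity of the flux (Lemma \ref{positivity}) is the local energy inequality
of Hutchings and Sullivan \cite[Lemma 3.11]{HS}, adapted to pairs of pants in
\cite{YZ}. As observed in \cite{JYZ2}, it is a relative of the integrated
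maximum principle \cite[Lemma 7.2]{AS}. The use of the index to control
wrapping numbers also follows \cite{HS,YZ}. Our change of coordinates in
Section \ref{twist} extends the translation trick which \cite{YZ} use for the
product when the three levels coincide. Its angular part is an instance of
Seidel's action of Hamiltonian loops \cite{Sei97}.

We take for granted the foundations of nondegenerate Floer theory: the index
formula, transversality, compactness and gluing \cite{DS,FHS,Sch}. The only
other result we quote is the PSS isomorphism (Theorem \ref{PSS}), which is also
used in \cite{YZ}. In particular we do not use the relation between the Floer
homology of $T^*S^1$ and the loop product \cite{AbS}, a route suggested in
\cite{YZ}.

\subsection{Organization of the paper}
Section \ref{setup} describes the bundles and the Floer data. Section
\ref{nocrossing} proves the no crossing result, and Section \ref{twist} counts
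the sections in the twist region. Theorems \ref{thm:product} and
\ref{thm:coproduct} are deduced in Sections \ref{product} and \ref{coproduct}.

\section{The setup}\label{setup}

\subsection{The bundles}
Put $M=m+n$. A \emph{weight} is one of the numbers $m,n,M$. Take a neighborhood
$N=[-\epsilon,1+\epsilon]_x\times S^1_y$ of $\gamma$ with
$\omega_0=dx\wedge dy$ and $\epsilon<1/M$, and let
$\Sigma_0=\Sigma\setminus\{\epsilon<x<1-\epsilon\}$. The unperturbed twist
$\phi_0$ is $(x,y)\mapsto(x,y-x)$ on $N$. On $\Sigma_0$ it is the time one map
of a function $H_0$ with the following properties.
\begin{itemize}
\item $H_0=\frac12x^2$ for $|x|\le\epsilon$, and $H_0=\frac12(x-1)^2$ for
$|x-1|\le\epsilon$.
\item Each circle of $\partial\Sigma$ has a collar
$([-\epsilon_i,0]\times S^1,dx_i\wedge dy_i)$ on which $H_0=\theta_ix_i$ up to
a constant, with $0<M\theta_i<1$.\footnote{The sign of $\theta_i$ is implicit
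in the statements of \cite{YZ}. For $\theta_i<0$, the first summand of
\eqref{decomp} would be homology relative to that boundary circle.}
\item Outside $N$, $H_0$ is a small Morse function. Thus, for each weight $w$,
the $1$-periodic orbits of $wH_0$ there are the critical points $p$. They are
nondegenerate, with Conley--Zehnder index $|p|-1$, where $|p|$ is the Morse
index.
\end{itemize}
The mapping torus $Y$ of $\phi_0$, with its closed two-form $\omega_Y$, is the
union of the charts
\[
\big(S^1_t\times\Sigma_0,\ \omega_0+d(H_0\,dt)\big)\qquad\text{and}\qquad
\big(S^1_t\times N,\ dx\wedge(dy+x\,dt)\big).
\]
The angular coordinate of the first chart equals $y$ near $x=0$, and equals
$y+t$ near $x=1$.

Let $(B,j)$ be a cylinder or a pair of pants. Each end $\nu$ has a weight
$w_\nu$ and conformal coordinates $(s,t)$. It is either an \emph{input}
($s\to+\infty$, sign $\sigma_\nu=1$) or an \emph{output} ($s\to-\infty$, sign
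$\sigma_\nu=-1$). In all three cases that concern us (differential, product and
coproduct), the outputs have total weight at most $M$, and
\begin{equation}\label{balance}
\sum_\nu\sigma_\nu w_\nu=0 .
\end{equation}
Choose $g:B\to S^1$ equal to $w_\nu t$ on each end; on a cylinder of weight $w$
take $g=wt$. Put $\beta=dg$. The bundle of \cite{YZ} is the pullback
$(X,\omega_X)=g^*(Y,\omega_Y)$; this description also appears in \cite{Kru}. It
is covered by the charts
\[
X_H=B\times\Sigma_0,\quad\omega_X=\omega_0+d(H_0\beta),\qquad\qquad
X_D=B\times N,\quad\omega_X=dx\wedge(dy+x\beta).
\]
Near $x=1$ the angular coordinate of $X_H$ is $y+g$. We write $\Ver$ for the
vertical tangent bundle.

\begin{remark}[Monotonicity]
No Novikov coefficients are needed. The classes in $H_1(\Sigma;\Z)$ fixed by
$\phi_0$ have zero intersection with $\gamma$, so they come from $\Sigma_0$. By
the Wang sequence, $H_2(Y;\Z)$ is generated by tori $S^1\times\ell$ with
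$\ell\subset\Sigma_0$, together with the fiber if $\Sigma$ is closed. Both
$\omega_Y$ and $c_1(\Ver)$ vanish on the tori, and $\chi(\Sigma)<0$ in the
closed case. So $[\omega_Y]$ is a multiple of $c_1(\Ver)$ in real cohomology,
and the same holds on $X$. Hence the asymptotes and the index of a holomorphic
section bound its energy. There are no bubbles, since $\pi_2(\Sigma)=0$.
\end{remark}

\subsection{Floer data}
Let $P$ be the set of fractions $i/w$, where $w$ is a weight and $0\le i\le w$.
Distinct points of $P$ are at least $1/M^2$ apart. Fix $\delta>0$ with
\[
2\delta<\epsilon,\qquad\epsilon+\delta<1/M,\qquad3\delta<1/M^2 .
\]
A level $x=c$ of $N$ is \emph{unperturbed} if $c$ has distance at least
$\delta$ from $P$.

Choose a perfect Morse function $f$ on $S^1$, a bump function $\rho$ supported
in $(-\delta,\delta)$ with maximum $\rho(0)=1$, and a small $\kappa>0$. Over an
end of weight $w$ we add $d(k_w\,dt)$ to $\omega_X$, where in the chart $X_D$
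\[
k_w=\kappa\sum_{i=0}^w\rho(x-i/w)\,f(y+it).
\]
Near the level $i/w$, in the coordinates
\begin{equation}\label{comoving}
x'=x-i/w,\qquad y'=y+it,
\end{equation}
the resulting form is
$dx'\wedge dy'+d\big((\frac w2x'^2+\kappa\rho(x')f(y'))\,dt\big)$. For small
$\kappa$ the only orbits there are the two critical points of this Hamiltonian:
a minimum $e^w_i$ and a saddle $h^w_i$, both on $x'=0$. We give them the
degrees $|e^w_i|=0$ and $|h^w_i|=1$. Their Conley--Zehnder indices in the frame
$(\partial_x,\partial_y)$ are again $|p|-1$. Along either orbit,
\begin{equation}\label{periods}
x=i/w,\qquad\int dy=-i,\qquad\int\beta=w .
\end{equation}
The orbits with $i=0$ or $i=w$ are constant in the chart $X_H$. As in
\cite{YZ}, the symbol $\phi^w$ stands for this perturbation of $\phi_0^w$.

A \emph{Floer datum} on $X$ consists of a compatible complex structure $J$ on
$\Ver$ and a one-form $K$ on $X$ which vanishes on $\Ver$. We require $K=0$ on
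the unperturbed levels and on the collars of $\partial\Sigma$. Far out on an
end of weight $w$, we require that $K=k_w\,dt$ and that $J$ is a fixed generic
$s$-independent structure. If $B$ is a cylinder, we require this everywhere;
all holomorphic cylinders are then regular \cite{DS,FHS}.

Put $\omega=\omega_X+dK$. For a section $u$, let $Du$ be the projection of $du$
to $\Ver$ along the $\omega$-orthogonal complement of $\Ver$. The section is
\emph{holomorphic} if
\[
Du\circ j=J\circ Du
\]
and $u$ converges at each end $\nu$ to an orbit $p_\nu$. If $p_\nu$ lies in
$N$, we write $\nu\in N$ and denote its level by $x_\nu\in P$.

\subsection{Necks}
The next definition and its consequences apply to $X$, and also to the
auxiliary bundles over $B$ that appear later.

\begin{definition}
A \emph{neck} is a subbundle with coordinates $B\times I_x\times S^1_y$, where
$I$ is an interval, on which $\omega=dx\wedge(dy+\mu_x)$ for a family of closed
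one-forms $\mu_c$ on $B$, $c\in I$.
\end{definition}

The unperturbed levels form necks with $\mu_c=c\beta$. The collars of
$\partial\Sigma$ form necks with $\mu_c=\theta_i\beta$. Given a section $u$ and
a regular value $c$ of $x\circ u$, let $\Gamma_c=\{x\circ u=c\}\subset B$,
oriented as the boundary of $\{x\circ u\le c\}$. It is compact as long as the
asymptotes of $u$ avoid the level $c$. We omit $u^*$ from integrands.

\begin{lemma}\label{positivity}
Let $u$ be holomorphic, and let $c$ be a regular level in a neck, disjoint from
the asymptotes of $u$. Then $\int_{\Gamma_c}(dy+\mu_c)\ge0$, with equality only
if $\Gamma_c$ is empty.
\end{lemma}

\begin{proof}
On a neck, $Du=dx\otimes\partial_x+(dy+\mu_x)\otimes\partial_y$. If $v$ is a
positive tangent vector to $\Gamma_c$, then $Du(v)=\lambda\partial_y$ with
$\lambda=(dy+\mu_c)(v)$. Since $jv$ points towards $\{x\circ u<c\}$,
\[
0>dx\big(Du(jv)\big)=\lambda\,dx(J\partial_y)
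=-\lambda\,\omega(\partial_y,J\partial_y).
\]
Hence $\lambda>0$.
\end{proof}

\begin{cor}\label{barrier}
Suppose in addition that the level $c$ cuts off a subbundle
$B\times(\text{annulus})$ over which the coordinate $y$ extends, and which
contains no asymptote of $u$. Then $u$ avoids this subbundle.
\end{cor}

\begin{proof}
Its preimage is a compact subsurface of $B$ with boundary $\pm\Gamma_c$, on
which $dy+\mu_c$ is closed. By Stokes' theorem and Lemma \ref{positivity},
$\Gamma_c$ is empty. Since $B$ is connected and noncompact, the subsurface is
empty too.
\end{proof}

In particular, holomorphic sections stay away from $\partial\Sigma$. Next we
check that keeping $K=0$ on necks does not obstruct transversality.

\begin{lemma}\label{transversality}
Let $B$ be a pair of pants, $U\subset B$ a small open disc, and $Z$ a finite
union of disjoint closed necks. After a generic perturbation over $U$ of $J$,
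and of $K$ outside $Z$, all holomorphic sections with asymptotes outside $Z$
are regular. The same holds for the parametrized moduli space of a path of
data.
\end{lemma}

\begin{proof}
By the Sard--Smale argument, it suffices to show that every element $\zeta$ of
the cokernel of the universal linearized operator at a solution $u$ is zero. By
unique continuation, it is enough that $\zeta$ vanish on some open set.
Variations of $K$ force $\zeta=0$ at the points of $U$ where $u\notin Z$.
Variations of $J$ force $\zeta=0$ at the points of $U$ where $Du\ne0$.

If there are no points of either kind, then $u|_U$ lies in $Z$ and satisfies
$x=c$ and $dy=-\mu_c$ for some $c$. As $\mu_c$ is closed, these equations extend
$u|_U$ to a solution of $Du=0$ over the universal cover of $B$. By unique
continuation this solution is the lift of $u$. So $u$ lies entirely in $Z$,
contrary to the assumption on its asymptotes.
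\end{proof}

From now on the Floer data on $X$ are regular.

\subsection{The PSS isomorphism}
We use the theorem of Piunikhin, Salamon and Schwarz in the following form.

\begin{theorem}[{\cite{PSS}; \cite[Sections 6.8 and 15]{Rit}}]\label{PSS}
Let $(S,\omega_0)$ be a compact symplectic surface without closed components.
Let $H:S\to\R$ be a function which, on a collar
$([-c,0]\times S^1,dx\wedge dy)$ of each boundary circle, depends only on $x$
and satisfies $0<M\,\partial_xH<1$. Equip $B\times S$ with the form
$\omega_0+d(H\beta)+dK$, where $K$ vanishes on $\Ver$ and on the collars.
Assume that $(K,J)$ is regular, and is $s$-independent and nondegenerate on the
ends. Then the PSS map is a graded isomorphism from the Floer homology of each
end to $H_*(S)$. Under these isomorphisms, the pair of pants with two inputs
induces $\cap$, and the pair of pants with two outputs induces $\Delta_0$.
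\end{theorem}

Ritter states the dual, cohomological version for completed Liouville domains.
To pass to his setting, attach half-cylinders to $\partial S$. Extend $H$ as a
function of $x$ which obeys the same slope bound and is linear at infinity, and
extend $J$ to be of contact type at infinity. This creates no new orbits and, by
Corollary \ref{barrier}, no new sections. Since all slopes lie below the period
of the boundary circles, continuation isomorphisms identify the groups and the
operations with those of a $C^2$-small Morse function.

We apply the theorem to two surfaces: to $\Sigma_0$ with $H=H_0$, and to the
thin annulus
\[
A=[-2\delta,2\delta]_{x'}\times S^1_{y'}\qquad\text{with}\quad H=\tfrac12x'^2 .
\]
Let $e\in H_0(A)$ and $h\in H_1(A)$ be the nonzero classes. Any two cycles in
$A$ can be pushed apart, so on $H_*(A)$
\begin{equation}\label{annulus}
\cap=0,\qquad\Delta_0e=e\otimes e,\qquad\Delta_0h=e\otimes h+h\otimes e .
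\end{equation}

\section{The ``no crossing'' result}\label{nocrossing}
In this section $u$ is a holomorphic section of $X$, over either a cylinder or
a pair of pants.

\subsection{The flux function}
For a regular value $c\in(-\epsilon,1+\epsilon)\setminus P$ of $x\circ u$, set
\[
\Phi(c)=\int_{\Gamma_c}(dy+c\beta).
\]

\begin{lemma}\label{flux}
$\Phi$ extends to a continuous piecewise linear function on
$(-\epsilon,1+\epsilon)$, whose slope at $c$ jumps by
$-\sum_{x_\nu=c}\sigma_\nu w_\nu$. Moreover $\Phi\ge0$ everywhere.
\end{lemma}

\begin{proof}
Apply Stokes' theorem to the closed forms $dy$ and $\beta$ on the part of $B$
between two regular levels. The integers $\int_{\Gamma_c}dy$ and
$\int_{\Gamma_c}\beta$ change only when $c$ passes the level of an end $\nu$.
By \eqref{periods}, as $c$ increases they then change by
$\sigma_\nu w_\nu x_\nu$ and $-\sigma_\nu w_\nu$ respectively. Therefore
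\[
\Phi(c)=a_0+a_1c-\sum_{\nu\in N}\sigma_\nu w_\nu\max(c-x_\nu,0),
\qquad a_0,a_1\in\Z .
\]
This proves the first claim.

By Lemma \ref{positivity} and continuity, $\Phi\ge0$ at all unperturbed levels.
Since the corners of $\Phi$ lie in $P$, it remains to consider $c=i/w\in P$.
The slope jumps there by at most $M$, so
\[
2\Phi(c)\ge\Phi(c-\delta)+\Phi(c+\delta)-\delta M\ge-\delta M>-1/M .
\]
But each linear piece of $\Phi$ has integer coefficients, so
$\Phi(c)\in\frac1w\Z$ with $w\le M$. Hence $\Phi(c)\ge0$.
\end{proof}

\subsection{Vanishing of the wrapping numbers}

\begin{lemma}\label{wrapping}
Suppose that $u$ is a cylinder of index one, or a pair of pants of index zero
whose inputs all have degree at most one. Then $\Phi(0)=\Phi(1)=0$.
\end{lemma}

\begin{proof}
Let $S$ be a component of $\Sigma_0$. In the chart $X_H$, the map
$u^{-1}(B\times S)\to S$ is proper over the complement of the finitely many
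constant orbits. So it has a degree $\eta_S$, the \emph{wrapping number}. We
can compute this degree by integrating the angular form of $X_H$ over
$\Gamma_c$. For $c<0$ that form is $dy$, and the integral is $\Phi(0)$. For
$c>1$ it is $dy+\beta$, and the integral is $\Phi(1)$. So the wrapping numbers
are exactly $\Phi(0)$ and $\Phi(1)$, and they are nonnegative by Lemma
\ref{flux}. If $S$ meets $\partial\Sigma$ then $\eta_S=0$, because $u$ stays
away from $\partial\Sigma$.

Extend $\partial_x$ from $N\cap\Sigma_0$ to a vector field on $\Sigma_0$ which
is transverse to the boundary and has a single zero, at a generic point, in
each component $S$. By the Poincar\'e--Hopf theorem this zero has index
$\chi(S)$. Together with $\partial_x$ on $X_D$, the field defines a section of
$\Ver$ which induces our frames along the orbits. The relative Chern number of
$u^*\Ver$ is therefore $\sum_S\chi(S)\eta_S$, and the index formula reads
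\[
\ind(u)=\chi(B)+\sum_\nu\sigma_\nu(|p_\nu|-1)+2\sum_S\chi(S)\,\eta_S .
\]
If some $\eta_S$ is nonzero, then by \eqref{hyp} the last term is at most $-2$.
For a cylinder this gives $\ind(u)\le0+2-2=0$. For a pair of pants as in the
statement, each input contributes at most $0$ to the middle term and each
output at most $1$, so $\ind(u)\le-1+2-2=-1$. Both bounds contradict the
hypothesis.
\end{proof}

\subsection{Proof of no crossing}
We call a level $c$ \emph{interior} if $0<c<1$. Orbits on interior levels lie
outside $X_H$, since $\epsilon<1/M$.

\begin{proposition}\label{confinement}
Let $u$ be as in Lemma \ref{wrapping}.
\begin{enumerate}
\item[(a)] Suppose that $u$ has only one output, or has no input on an interior
level. Then either $u$ lies in $X_H$, or $u$ lies in $X_D$ and all its ends are
on a single interior level.
\item[(b)] If all inputs of $u$ lie in $N$, then $u$ lies in $X_D$.
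\end{enumerate}
\end{proposition}

\begin{proof}
We know that $\Phi\ge0$ and $\Phi(0)=\Phi(1)=0$. By Lemma \ref{positivity} and
Sard's theorem, $u$ misses almost every unperturbed level in any interval on
which $\Phi$ vanishes.

(a) Suppose that $\{\Phi>0\}$ has a component $(c,c')\subset[0,1]$. The slope
of $\Phi$ jumps up at $c$ and at $c'$, and it jumps down somewhere in between.
By Lemma \ref{flux}, $u$ then has two outputs and an input on an interior
level, which we have excluded. So $\Phi=0$ on $[0,1]$. Hence $u$ misses a level
in $(\delta,\epsilon)$, a level in $(1-\epsilon,1-\delta)$, and a level between
any two consecutive points of $P$. The claim follows because $B$ is connected.

(b) Let $s_-$ and $s_+$ be the slopes of $\Phi$ on $(-\epsilon,0)$ and
$(1,1+\epsilon)$. Then $s_-\le0\le s_+$. On the other hand, by \eqref{balance},
\[
s_+-s_-=-\sum_{\nu\in N}\sigma_\nu w_\nu=\sum_{\nu\notin N}\sigma_\nu w_\nu\le0,
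\]
since every end outside $N$ is an output. So $s_\pm=0$, and $\Phi$ vanishes on
both intervals. Thus $u$ misses a level in each of them. It has an input
between these two levels, so it stays between them.
\end{proof}

\section{Holomorphic sections inside the twist region}\label{twist}
Suppose that a section lies in $X_D$ and has its ends on the levels
$i_\nu/w_\nu$. Stokes' theorem for $dy$ and \eqref{periods} give
\begin{equation}\label{winding}
\sum_\nu\sigma_\nu i_\nu=0 .
\end{equation}
For $0\le i\le w$, let $C^w_i$ be the span of $e^w_i$ and $h^w_i$.

\subsection{Cylinders}
An index one cylinder with input $e^w_i$ or $h^w_i$ lies in $X_D$, by
Proposition \ref{confinement}(b). Any holomorphic cylinder in $X_D$ with such
an input has its output on the same level, by \eqref{winding}, and it stays
within $2\delta$ of that level, by Corollary \ref{barrier}. So $C^w_i$ is a
subcomplex, and the coordinates \eqref{comoving} identify it with a Floer
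complex of $A$. By Theorem \ref{PSS} its homology has rank two, so its
differential is zero. Over $\Z_2$ there is only one graded isomorphism
\begin{equation}\label{local}
C^w_i\cong H_*(A),\qquad e^w_i\mapsto e,\quad h^w_i\mapsto h .
\end{equation}

Let $C^w_H$ be the Floer complex of $\Sigma_0$, which counts the cylinders in
$X_H$. By Proposition \ref{confinement}(a) there is a splitting of complexes
\[
CF_*(\phi^w)=C^w_H\oplus\bigoplus_{i=1}^{w-1}C^w_i .
\]
Theorem \ref{PSS} identifies the homology of $C^w_H$ with $H_*(\Sigma_0)$, and
this gives \eqref{decomp}. Since $H_2(\Sigma_0)=0$, every Floer homology class
is represented by a sum of generators of degree at most one. Proposition
\ref{confinement} therefore applies to all the sections needed to compute
$\bullet$ and $\Delta$.

\subsection{Pairs of pants}

\begin{proposition}\label{count}
Let $B$ be a pair of pants, and fix integers $0\le i_\nu\le w_\nu$ satisfying
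\eqref{winding}. Count the index zero holomorphic sections in $X_D$ with ends
on the levels $i_\nu/w_\nu$. Under \eqref{local}, the resulting operation on
$H_*(A)$ is $\cap$ if $B$ has two inputs, and $\Delta_0$ if $B$ has two
outputs.
\end{proposition}

\begin{proof}
Enlarge $X_D$ to $B\times\R\times S^1$, with the form
$\omega=dx\wedge(dy+x\beta)+dK$. Here $K$ is extended by zero, and $J$ is
extended in any way that is $s$-independent on the ends. By Corollary
\ref{barrier}, this adds no sections with the given asymptotes.

\emph{The deformation.} Choose smooth maps $a:B\to[0,1]$ and $b:B\to S^1$ with
\[
a=i_\nu/w_\nu,\qquad b=-i_\nu t\qquad\text{on the end $\nu$.}
\]
The map $b$ exists by \eqref{winding}. The coordinates $x'=x-a$ and $y'=y-b$
agree with \eqref{comoving} on every end. For $r\in[0,1]$, put $\xi=x'+ra$ and
\begin{equation}\label{family}
\omega_r=d\xi\wedge\big(dy'+\xi\beta+r\,db\big)+dK_r,
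\qquad K_r=rK+(1-r)K_0 .
\end{equation}
Here $K_0$ is the product of $K$ with a cutoff function on $B$ which equals $1$
near the punctures and is supported where $a$, $b$ and $K$ have their
prescribed forms on the ends. Each $\omega_r$ restricts to $dx'\wedge dy'$ on
the fibers, and has the primitive
\[
\lambda_r=\xi\,dy'+\tfrac12\xi^2\beta+r\xi\,db+K_r .
\]
Near the punctures we have $da=0$ and $a\beta+db=0$. So $\omega_r$ is
independent of $r$ there.

\emph{The endpoints.} For $r=1$ we have $\xi=x$ and $\omega_1=\omega$. For
$r=0$ the form is
\[
dx'\wedge dy'+d\big(\tfrac12x'^2\beta\big)+dK_0 ,
\]
and all three asymptotes lie on $x'=0$. The form $K_0$ vanishes on
$\{\delta\le|x'|\le2\delta\}$ and on $\{|x'|\ge2\}$, so these sets are unions
of necks. Use Lemma \ref{transversality} to make the datum at $r=0$ regular
while keeping these necks. By Corollary \ref{barrier}, its sections lie in
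$B\times A$. By Theorem \ref{PSS}, their count is $\cap$ or $\Delta_0$.

\emph{The cobordism.} For every $r$, the set $\{|\xi|\ge3\}$ is a union of two
necks, with coordinates $(\xi,y')$ and $\mu_c=c\beta+r\,db$. Keeping these
necks, use Lemma \ref{transversality} to choose a regular path of data between
the two endpoints. By Corollary \ref{barrier}, all holomorphic sections with
the given asymptotes satisfy $|\xi|\le3$, and hence $|x'|\le4$.

The energy $\frac12\int_B|Du|^2$ of such a section differs from
\[
\int_Bu^*\omega_r=\sum_\nu\sigma_\nu\int_{p_\nu}\lambda_r
\]
by the integral of the curvature, that is, of the horizontal part of
$\omega_r$. The curvature vanishes outside a compact subset of $B$, and it is
bounded on $\{|x'|\le4\}$. So the energy is bounded uniformly in $r$. There is
no bubbling, since $\pi_2(\R\times S^1)=0$.

It remains to consider breaking at an end $\nu$. The orbit at which a section
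breaks has the same winding number $\int dy=-i_\nu$ as $p_\nu$, so it is one of
the two generators of $C^{w_\nu}_{i_\nu}$. By Corollary \ref{barrier}, the
cylinders which break off are those of that complex. The parametrized moduli
spaces therefore give a chain homotopy between the counts at $r=0$ and $r=1$.
The complexes $C^w_i$ have zero differential, so the two counts are equal.
\end{proof}

\section{The product}\label{product}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The sections have one output, so Proposition \ref{confinement}(a) applies. By
bilinearity, we may assume that each of $\alpha$ and $\alpha'$ lies in a single
summand of \eqref{decomp}.

If both lie in $H_*(\Sigma_0)$, then all contributing sections lie in $X_H$.
Theorem \ref{PSS} for $\Sigma_0$ shows that the product is the intersection
product.

Otherwise one input lies on an interior level. All contributing sections then
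lie in $X_D$ and have their three ends on that level. By Proposition
\ref{count} and \eqref{annulus}, their count is zero.
\end{proof}

\section{The coproduct}\label{coproduct}

\begin{proof}[Proof of Theorem \ref{thm:coproduct}]
For a class in $H_*(\Sigma_0)$, the contributing sections have no input on an
interior level, so they lie in $X_H$ by Proposition \ref{confinement}(a).
Theorem \ref{PSS} for $\Sigma_0$ gives
$\Delta\circ\iota=(\iota\otimes\iota)\circ\Delta_0$.

If the input is $e^{m+n}_k$ or $h^{m+n}_k$, the contributing sections lie in
$X_D$ by Proposition \ref{confinement}(b). Their outputs lie on levels $i/m$
and $j/n$ with $0\le i\le m$ and $0\le j\le n$, and $i+j=k$ by
\eqref{winding}. By Proposition \ref{count} and \eqref{annulus}, each such pair
$(i,j)$ contributes
\[
e^{m+n}_k\mapsto e^m_i\otimes e^n_j,\qquad
h^{m+n}_k\mapsto e^m_i\otimes h^n_j+h^m_i\otimes e^n_j .
\]
Summing over $(i,j)$ gives the stated formulas.
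\end{proof}

\end{document}
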